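\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\A}{{\mathbf A}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\NN}{{\mathbf N}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\QU}{\mathbb{QU}}
\newcommand{\aaa}{\mathfrak A}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\epsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\At}{At}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Extending generic isometries and homeomorphisms]{Generic isometries and measure preserving homeomorphisms extend to actions of non-archimedean groups}
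\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosendal proved that the generic isometry of the rational Urysohn space and the generic Haar measure preserving homeomorphism of Cantor space are conjugate to their non-zero powers and extend to actions of the finite ad\`eles. We find all the groups to which they extend. A Polish group $H$ can be embedded so that a given $h\in H$ becomes generic if and only if $H$ is non-archimedean and $h$ generates a copy of $\hat\Z$. In fact, a single embedding makes all compact subgroups of $H$ act generically. It follows that every non-trivial word in a generic tuple is generic. Haar measure can be replaced by any good measure for which a generic homeomorphism exists.

We also show that these results do not follow from ample generics, by constructing a Polish group with ample generics whose generic element is not a proper power.
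\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mu$ be a Borel probability measure on Cantor space $2^\N$ and let $\Homeo(2^\N,\mu)$ be the group of homeomorphisms preserving it. Through its action on the countable algebra $\B_\infty$ of clopen sets, this is a closed subgroup of the infinite symmetric group $S_\infty$. It is therefore a {\em non-archimedean} Polish group, i.e., its open subgroups form a neighbourhood basis at the identity. The same is true of the isometry group $\Iso(\QU)$ of the rational Urysohn space, with the topology of pointwise convergence on the discrete set $\QU$.

Following E. Akin \cite{akin}, we call $\mu$ {\em good} if it is atomless, positive on non-empty clopen sets, and such that, whenever $C$ and $D$ are clopen and $\mu(C)<\mu(D)$, some clopen subset of $D$ has measure $\mu(C)$. The values of a good measure on $\B_\infty$ form a set $V\cap[0,1]$, where $V$ is a countable dense subgroup of $\R$ containing $1$, and every such subgroup occurs. Haar measure is the good measure with $V=\Z[\frac12]$.

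An element of a Polish group $G$ is {\em generic} if its conjugacy class is comeagre. More generally, a tuple in $G^n$ is generic if its orbit under diagonal conjugation is comeagre, and $G$ has {\em ample generics} if there are generic tuples of every length. A. S. Kechris and C. Rosendal \cite{KR} proved that $\Homeo(2^\N,\mu)$ has ample generics when $\mu$ is Haar measure, and S. Solecki \cite{solecki} did so for $\Iso(\QU)$. For other good measures a generic element may or may not exist \cite{akin,IM,DKMN}. For instance, when $V\subseteq\Q$, it exists exactly if $V$ is a ring \cite{DKMN}.

Our point of departure is the theorem of Rosendal \cite{rosendal} that, for Haar measure and for $\QU$, the generic element $g$ is conjugate to $g^n$ for all $n\neq0$, and that $1\mapsto g$ extends to a topological embedding of the additive group $\aaa$ of finite ad\`eles. S. Song \cite{song} later obtained conjugacy to powers for the generic automorphism of Hall's universal group. There is a parallel line of work on connected groups, where one looks for roots and flows. It includes the results of J. King \cite{king} and of T. de la Rue and J. de Sam Lazaro \cite{rue} on measure preserving transformations, and the recent theorem of R. Carroy and J. Melleray \cite{CM} on isometries of the complete Urysohn space.

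Our first aim is to determine exactly which groups can take the place of $\aaa$, and to do so for all good measures that have a generic homeomorphism. If $K$ is a metrisable profinite group, the continuous homomorphisms $K\to G$ form a Polish space $\Hom(K,G)$ under uniform convergence. We call such a homomorphism {\em generic} if its conjugacy class is comeagre. A tuple $(h_1,\ldots,h_n)$ in a topological group $H$ is {\em profinitely free} if sending the free generators to $h_1,\ldots,h_n$ defines a topological embedding of the free profinite group $\hat\F_n$ into $H$. For $n=1$, this says that $\overline{\langle h_1\rangle}\cong\hat\Z$.

\begin{thm}\label{main}
Let $G$ be either $\Iso(\QU)$ or $\Homeo(2^\N,\mu)$, where $\mu$ is any good measure for which this group has a comeagre conjugacy class. Then every non-archimedean Polish group $H$ has a topological embedding $\iota\colon H\to G$ such that
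\begin{itemize}
\item[(1)] $\iota|_K$ is generic for every compact subgroup $K\leq H$,
\item[(2)] $\iota$ maps every profinitely free tuple to a generic tuple.
\end{itemize}
\end{thm}

The case $H=\aaa$ contains both parts of Rosendal's theorem. In general we get a necessary and sufficient condition.

\begin{cor}\label{extension}
Let $G$ be as in Theorem \ref{main} and let $(g_1,\ldots,g_n)\in G^n$ be generic. Suppose $H$ is a Polish group and $h_1,\ldots,h_n\in H$. Then $h_i\mapsto g_i$ extends to a topological embedding of $H$ into $G$ if and only if $H$ is non-archimedean and $(h_1,\ldots,h_n)$ is profinitely free.
\end{cor}

Similarly, powers can be replaced by arbitrary words. The resulting statement is a Baire category counterpart of A. Borel's theorem \cite{borel} that word maps on semisimple algebraic groups are dominant.

\begin{cor}\label{words}
Let $G$ be as in Theorem \ref{main}, let $\bar g\in G^n$ be generic and let $w_1,\ldots,w_m$ belong to the free group $\F_n$. Then $(w_1(\bar g),\ldots,w_m(\bar g))$ is generic if and only if $w_1,\ldots,w_m$ freely generate a subgroup of $\F_n$. In particular, $w(\bar g)$ is conjugate to $g_1$ for every word $w\neq1$.
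\end{cor}

The proof builds on several known ideas. Rosendal extracts an $n$th root by cyclically permuting the factors of a free amalgam of $n$ finite structures. We use amalgams indexed by the cosets of an open subgroup of $H$, and iterate them as in V. Uspenskij's proof that the isometry group of the Urysohn space is universal \cite{uspenskij}. Genericity is recognised by a form of the weak amalgamation property of \cite{ivanov,KR}. Generic actions of countable groups on $\QU$ were studied in \cite{rosendal2,DM}, and M. Doucha \cite{doucha} amalgamated isometric actions of finite groups to obtain a universal action of Hall's group.

The main difficulty lies with the measures. The measure on a free amalgam involves products and quotients, and these need not stay in a group such as $V=\Z+\Z\pi$. We therefore treat the conditional probabilities as indeterminates and obtain a measure whose values are polynomials. We then integrate against a distribution on the parameters, chosen so that all of its moments lie in $V$. As in de Finetti's theorem, the outcome is a mixture of relatively independent measures.

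\

In the last section we ask whether any hypothesis on $G$ beyond ample generics is needed. It is, even for the existence of roots.

\begin{thm}\label{counter}
There is a non-archimedean Polish group with ample generics whose generic element is not an $n$th power for any $n\geq2$.
\end{thm}

\section{Generic actions of profinite groups}

\subsection{Finite substructures}
Until Section \ref{last}, $G$ is one of the groups of Theorem \ref{main}. In the {\em measure case}, a {\em structure} is a countable Boolean algebra with a strictly positive, finitely additive probability measure taking values in $V$, and $\M=(\B_\infty,\mu)$. In the {\em metric case}, a structure is a non-empty countable metric space with rational distances, and $\M=\QU$. In both cases $G$ is the automorphism group of $\M$, and $\M$ has the following {\em extension property}.
\begin{quotation}
If $\A$ is a finite substructure of $\M$ and $\B\supseteq\A$ is a finite structure, then $\B$ embeds into $\M$ {\em over} $\A$, i.e., by a map that is the identity on $\A$.
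\end{quotation}
In the measure case this is immediate from goodness. By back and forth, every structure with the extension property is isomorphic to $\M$, and every isomorphism between finite substructures of $\M$ extends to an element of $G$. We write $G_\A$ for the pointwise stabiliser of $\A$ and $\At(\A)$ for the set of atoms of a finite algebra $\A$.

In the measure case, put
$$
R=\{r\in\Q \mid rV\subseteq V\}.
$$
This is a subring of $\Q$, hence a principal ideal domain, and $V$ is an $R$-module. The next lemma is our only use of the hypothesis that $G$ has a comeagre conjugacy class. Obstructions of this kind go back to \cite{IM,DKMN}.

\begin{lemma}\label{primes}
If the prime $p$ is not a unit of $R$, then $1\notin pV$.
\end{lemma}

\begin{proof}
Suppose $1\in pV$ and let $v\in V\cap(0,1)$. The elements of $G$ that cyclically permute some partition into $p$ clopen sets form a non-empty, open, conjugacy invariant set. So do those that leave some clopen set of measure $v$ invariant. The generic element thus cyclically permutes a partition $C_1,\ldots,C_p$ and preserves a clopen set $D$ of measure $v$, whence $v=p\cdot\mu(D\cap C_1)\in pV$. So $V=pV$, and $p$ is a unit of $R$.
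\end{proof}

\begin{lemma}\label{eppa}
Let $g_1,\ldots,g_n\in G$ and let $\A\subseteq\M$ be a finite substructure. Then there are a finite substructure $\C\supseteq\A$ of $\M$ and automorphisms $k_1,\ldots,k_n$ of $\C$ such that $k_i|_\A=g_i|_\A$.
\end{lemma}

\begin{proof}
Let $\B$ be the substructure generated by $\A$ and all the $g_i[\A]$. In the metric case, Solecki \cite{solecki} showed that $\B$ lies in a finite rational metric space to which all partial isometries of $\B$ extend as isometries. We embed that space into $\QU$ over $\B$.

In the measure case we use G. Elliott's theorem \cite{elliott} that finitely many positive elements of a totally ordered abelian group can always be written as non-negative integer combinations of $\Z$-independent positive elements $\beta_1,\ldots,\beta_l$ of that group. Apply this in $V$ to the measures of the atoms of $\B$, and split these atoms into clopen pieces with measures among the $\beta_j$. Let $\C$ be the resulting algebra. By independence, for $a\in\At(\A)$ the sets $a$ and $g_i(a)$ contain the same number of pieces of each size. Matching these pieces gives $k_i$.
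\end{proof}

\subsection{A criterion for genericity}
We rely on the following consequence of \cite[Proposition 3.2]{KR} and the topological zero--one law.

\begin{prop}[Kechris and Rosendal]\label{KRprop}
Suppose a non-archimedean Polish group $L$ acts continuously on a Polish space. If the orbit $L\cdot x$ is dense and $W\cdot x$ is somewhere dense for every open subgroup $W\leq L$, then $L\cdot x$ is comeagre.
\end{prop}

Actions on countable sets will always be continuous, that is, have open stabilisers. A {\em $K$-structure} is a structure on which $K$ acts by automorphisms. When $K$ is compact, every finite subset of a $K$-structure lies in a finite invariant substructure. Let us say that an action of a metrisable profinite group $K$ on $\M$ is {\em saturated} if
\begin{itemize}
\item[(S1)] every finite $K$-structure embeds equivariantly into $\M$,
\item[(S2)] every finite invariant substructure $\A\subseteq\M$ is contained in a finite invariant substructure $\A'\subseteq\M$ such that every finite $K$-structure $\B\supseteq\A'$ embeds equivariantly into $\M$ over $\A$.
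\end{itemize}
Note that the embedding in (S2) is allowed to move $\A'$.

\begin{prop}\label{criterion}
A saturated action $\pi$ of $K$ is generic in $\Hom(K,G)$. If $K=\hat\F_n$, then moreover $\pi$ maps the free generators to a generic tuple in $G^n$.
\end{prop}

\begin{proof}
A basic neighbourhood of $\rho\in\Hom(K,G)$ consists of the actions agreeing with $\rho$ on a finite $\rho$-invariant substructure $\C$. By (S1), there is an equivariant embedding $(\C,\rho)\to(\M,\pi)$. It extends to some $f\in G$, and then $f\inv\pi f$ agrees with $\rho$ on $\C$. So the conjugacy class of $\pi$ is dense.

Let now $\A\subseteq\A'$ be as in (S2). If $\rho$ agrees with $\pi$ on $\A'$ and $\C\supseteq\A'$, we can take $f\in G_\A$ above. Hence the $G_\A$-orbit of $\pi$ is dense in a neighbourhood of $\pi$. The groups $G_\A$ form a basis at the identity, so Proposition \ref{KRprop} applies.

By Lemma \ref{eppa}, every non-empty open subset of $G^n$ contains the set of all extensions of some $n$-tuple of automorphisms of a finite substructure $\C$, and $\C$ can be taken to include any given finite set. Such a tuple makes $\C$ a finite $\hat\F_n$-structure. So the same argument works in $G^n$.
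\end{proof}

To prove Theorem \ref{main}, it is therefore enough to find an action of $H$ on $\M$ that defines a topological embedding and is saturated on every compact subgroup.

\subsection{From compact subgroups to open subgroups}
There may be uncountably many compact subgroups, but countably many requirements will take care of all of them. Fix a non-archimedean Polish group $H$ and a countable basis at the identity consisting of open subgroups. Let $\mathcal W$ be the family of finite intersections of conjugates of these subgroups. An open subgroup has countable index, so $\mathcal W$ is countable, and each $W\in\mathcal W$ has finite index in only countably many subgroups of $H$.

Suppose $\NN$ is an $H$-structure. An {\em extension problem} $(U,W,\A,\B)$ for $\NN$ consists of
\begin{itemize}
\item subgroups $W\trianglelefteq U\leq H$, with $W\in\mathcal W$ and $U/W$ finite,
\item a finite $U$-invariant substructure $\A\subseteq\NN$, fixed pointwise by $W$,
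\item a finite structure $\B\supseteq\A$ with an action of $U/W$ extending the action on $\A$.
\end{itemize}
A {\em solution} is a $U$-equivariant embedding of $\B$ into $\NN$ over $\A$. Up to isomorphism over $\A$, there are only countably many extension problems.

\begin{lemma}\label{open}
Let $K\leq H$ be compact, $\A\subseteq\NN$ a finite $K$-invariant substructure and $\B\supseteq\A$ a finite $K$-structure. Then there is an extension problem $(U,W,\A,\B)$ such that $K\leq U$, the action of $U$ on $\B$ extends that of $K$, and the two groups induce the same set of automorphisms of $\B$.
\end{lemma}

\begin{proof}
Choose $W_0\in\mathcal W$ so small that it fixes $\A$ pointwise and that $K\cap W_0$ acts trivially on $\B$. Since $K\cap W_0$ has finite index in $K$, the intersection $W=\bigcap_{k\in K}kW_0k\inv$ is a finite one, and so $W\in\mathcal W$. Put $U=KW$. Then $U/W\cong K/(K\cap W)$ acts on $\B$, and on $\A$ this is the action inherited from $H$.
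\end{proof}

\section{Actions by measure preserving homeomorphisms}

\subsection{Measures with polynomial values}
Recall that a polynomial over $R$ is {\em primitive} if its coefficients generate the unit ideal. By Gauss' lemma, products of primitive polynomials are primitive. A submodule $E$ of a polynomial ring over $R$ is {\em pure} if the quotient by $E$ is torsion-free. For example, $R\cdot P$ is pure when $P$ is primitive.

An {\em approximation} is a tuple $(\NN,m,\Theta,\nu,E)$ with the following properties.
\begin{itemize}
\item[(a)] $\NN$ is a countable Boolean algebra on which $H$ acts by automorphisms.
\item[(b)] $\Theta$ is a non-empty bounded open subset of some $\R^k$, $k\geq0$, and
$$
m\colon\NN\to R[s_1,\ldots,s_k]
$$
is finitely additive and $H$-invariant. Also, $m(1)=1$, and $m(x)$ is strictly positive on $\Theta$ for every $x\neq0$.
\item[(c)] Call a finite subalgebra a {\em block} if $m(a)$ is primitive for each of its atoms $a$. Then, for every compact $K\leq H$, every finite subset of $\NN$ lies in a $K$-invariant block.
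\item[(d)] $\nu$ is a Borel probability measure on $\Theta$ with full support, and $E$ is a finitely generated pure submodule of $R[s_1,\ldots,s_k]$ containing $1$, such that $\int P\,d\nu\in V$ for all $P\in E$.
\end{itemize}
The {\em trivial} approximation has $\NN=\{0,1\}$, $k=0$ and $E=R$. An approximation $(\NN',m',\Theta',\nu',E')$, possibly in more variables, {\em extends} $(\NN,m,\Theta,\nu,E)$ if $\NN$ is an $H$-subalgebra of $\NN'$, $m'|_\NN=m$, $E\subseteq E'$, and
$$
\int P\,d\nu'=\int P\,d\nu\qquad\text{for all }P\in E.
$$
An element $x\in\NN$ is {\em settled} if $m(x)\in E$, and we then set $\mu(x)=\int m(x)\,d\nu$. This number belongs to $V$, is positive if $x\neq0$, and is unchanged in extensions. In particular, a finite subalgebra of settled elements is a structure, so we can speak of extension problems over it.

\begin{lemma}\label{settle}
Given an approximation $(\NN,m,\Theta,\nu,E)$ and $x\in\NN$, there is an extension in which $x$ is settled.
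\end{lemma}

\begin{proof}
Let $E'$ be the module of all polynomials of degree at most $d$, where $d$ is so large that $E\cup\{m(x)\}\subseteq E'$. As $E'/E$ is finitely generated and torsion-free, a basis $P_1,\ldots,P_r$ of $E$ extends to a basis $P_1,\ldots,P_l$ of $E'$. Since $\Theta$ is open and $\nu$ has full support, the $P_i$ are linearly independent in $L^2(\nu)$, so their Gram matrix is invertible. Hence for each $\delta\in\R^l$ there is a unique $Q$ in their real span with
$$
\int P_iQ\,d\nu=\delta_i,\qquad i=1,\ldots,l.
$$
Because $\Theta$ is bounded, $|Q|<1$ on $\Theta$ when $\delta$ is small enough. By density of $V$, we can choose such a small $\delta$ with $\delta_i=0$ for $i\leq r$ and $\int P_i\,d\nu+\delta_i\in V$ for $i>r$.

Put $d\nu'=(1+Q)\,d\nu$. This measure has full support and gives the same integrals as $\nu$ on $E$. As $1\in E$, it is a probability measure. So $(\NN,m,\Theta,\nu',E')$ is the required extension.
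\end{proof}

\subsection{Free amalgams of measured algebras over a coset space}
Suppose a group $U$ acts on finite algebras $\A\subseteq\B$, and write $U_a$ for the stabiliser of $a$. We say that $\B$ is {\em coprime} over $\A$ if, for each $a\in\At(\A)$, the sizes of the $U_a$-orbits on the atoms of $\B$ below $a$ generate the unit ideal of $R$. Equivalently, no prime that is a non-unit of $R$ divides all of these sizes.

\begin{lemma}\label{amalgam}
Let $(\NN,m,\Theta,\nu,E)$ be an approximation and $(U,W,\A,\B)$ an extension problem in which $\A$ is a block of settled elements and $\B$ is coprime over $\A$. Then there are an extension $(\NN',m',\Theta',\nu',E')$ and a $U$-equivariant measure preserving embedding $e$ of $\B$, over $\A$, into the settled elements of $\NN'$.

Moreover, if $\A=\{0,1\}\neq\B$, then for each $b\in\At(\B)$ the stabiliser of $e(b)$ in $H$ is contained in $U$.
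\end{lemma}

\begin{proof}
We construct in turn the conditional probabilities, the algebra, its polynomial measure, and the pair $(\nu',E')$.

\smallskip
{\em Conditional probabilities.} Choose one atom $a$ from each $U$-orbit on $\At(\A)$. For such an $a$, let $O_0,\ldots,O_r$ be the $U_a$-orbits on the atoms of $\B$ below $a$, and let $n_i=|O_i|$. As the $n_i$ generate the unit ideal of the principal ideal domain $R$, there is a matrix $T_a\in{\rm GL}_{r+1}(R)$ with first row $(n_0,\ldots,n_r)$. Take new variables $s_{a,1},\ldots,s_{a,r}$ and define polynomials $t_0,\ldots,t_r$ by
$$
(t_0,\ldots,t_r)^{\top}=T_a\inv\,(1,s_{a,1},\ldots,s_{a,r})^{\top}.
$$
Then $\sum_in_it_i=1$, and each $s_{a,j}$ is an $R$-linear combination of the $t_i$. Each $t_i$ is primitive, since its coefficients form a row of an invertible matrix.

For $b\in U\cdot O_i$, put $t_b=t_i$. Doing this for all the chosen atoms $a$, we obtain a $U$-invariant family $(t_b)_{b\in\At(\B)}$ of primitive polynomials with
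\begin{equation}\label{sum}
\sum_{b\leq a'}t_b=1\qquad\text{for every }a'\in\At(\A).
\end{equation}

The inequalities $t_i>0$ define an open simplex $\Theta_a\subseteq\R^r$, which is a point if $r=0$. It contains the point at which $t_b=\mu(b)/\mu(a)$ for all atoms $b\leq a$. Let $\nu_a$ be a probability measure on $\Theta_a$ with full support and with this point as barycentre, e.g., a suitable convex combination of normalised Lebesgue measure and a point mass. Set
$$
\Theta'=\Theta\times\prod_a\Theta_a,\qquad \nu'=\nu\times\prod_a\nu_a.
$$

\smallskip
{\em The algebra.} Let $X$ be the Stone space of $\NN$ and, for $x\in X$, let $\alpha(x)$ be the atom of $\A$ containing $x$. Let $Y$ be the set of pairs $(x,\xi)\in X\times\At(\B)^H$ such that
$$
\xi(hu)=u\inv\xi(h)\quad\text{and}\quad\xi(h)\leq\alpha(h\inv x)\qquad(h\in H,\ u\in U).
$$
Given $x$, the values of $\xi$ on a transversal for $H/U$ can be chosen independently, subject only to the second condition, and they determine $\xi$. So $Y$ is a compact metrisable zero-dimensional space projecting onto $X$. The group $H$ acts on it by $k(x,\xi)=(kx,\xi(k\inv\,\cdot\,))$.

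Let $\NN'\supseteq\NN$ be the algebra of clopen subsets of $Y$. It is generated by $\NN$ and the sets
$$
[h,b]=\{(x,\xi)\in Y\mid\xi(h)=b\},\qquad h\in H,\ b\in\At(\B),
$$
which satisfy
$$
k[h,b]=[kh,b],\qquad[hu,b]=[h,ub],\qquad\bigcup_{b\leq a'}[h,b]=ha'
$$
for $k\in H$, $u\in U$ and $a'\in\At(\A)$. Thus all stabilisers are open, and $e(b)=[1,b]$ defines a $U$-equivariant embedding of $\B$ over $\A$. If $\A=\{0,1\}\neq\B$ and $h\notin U$, then $\xi(1)$ and $\xi(h)$ take their values independently, so $[h,b]\neq[1,b]$. This proves the last statement of the lemma.

\smallskip
{\em The polynomial measure.} Suppose $J=\{h_1U,\ldots,h_qU\}$ is a set of $q$ distinct cosets and $\C\subseteq\NN$ is a finite subalgebra containing every $h_j\A$. Let $\C[J]$ be generated by $\C$ and all the sets $[h_j,b]$. Its atoms are the sets $c\cap\bigcap_j[h_j,b_j]$, where $c\in\At(\C)$ and $b_j$ lies below the atom of $\A$ containing $h_j\inv c$. Define
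$$
m'\Big(c\cap\bigcap_{j=1}^q[h_j,b_j]\Big)=m(c)\prod_{j=1}^qt_{b_j}.
$$
By $U$-invariance of $(t_b)$, this does not depend on the representatives $h_j$. By additivity of $m$ and by \eqref{sum}, it is compatible with enlarging $\C$ and $J$. The algebras $\C[J]$ form a directed family with union $\NN'$, so we get a finitely additive map $m'$ extending $m$. The formula shows that $m'$ is $H$-invariant and that $m'(x)>0$ on $\Theta'$ for $x\neq0$.

If $K\leq H$ is compact, then its orbits on $H/U$ are finite. So any finite subset of $\NN'$ lies in some $\C[J]$ with $J$ a $K$-invariant set and $\C$ a $K$-invariant block. This $\C[J]$ is $K$-invariant, and it is a block by Gauss' lemma. Thus (a), (b) and (c) hold.

\smallskip
{\em The integrals.} Put
$$
E'=E\oplus\bigoplus_{a,j}R\cdot m(a)s_{a,j},
$$
where $a$ runs over the chosen atoms. Decompose the new polynomial ring according to the monomials in the new variables. The summands of $E'$ lie in different components, and each is pure in its component, because $E$ is pure and $m(a)$ is primitive. So $E'$ is pure.

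For an atom $b\leq a$, we have $m'(e(b))=m(a)t_b$. This belongs to $E'$ since $m(a)\in E$, and
$$
\int m(a)t_b\,d\nu'=\int m(a)\,d\nu\cdot\int t_b\,d\nu_a=\mu(a)\cdot\frac{\mu(b)}{\mu(a)}=\mu(b).
$$
By $U$-invariance, $e$ therefore takes settled values and preserves the measure. Finally, $m(a)s_{a,j}$ is an $R$-linear combination of the polynomials $m(a)t_b$, so its integral is in $V$. The integrals on $E$ are unchanged, and hence (d) holds.
\end{proof}

\subsection{Actions of non-archimedean groups on Cantor space}

\begin{proof}[Proof of Theorem \ref{main} in the measure case]
Starting from the trivial approximation, we form a sequence of extensions by Lemmas \ref{settle} and \ref{amalgam}. Each stage has countably many elements and countably many extension problems. So we can arrange that every element is eventually settled, and that Lemma \ref{amalgam} is eventually applied to every coprime extension problem over a block. Let $\NN$ be the union of the algebras. With the measure $\mu$ assigned to settled elements, it is an $H$-structure.

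Let $K\leq H$ be compact. By (c), every finite subset of $\NN$ lies in a $K$-invariant block. Coprimality depends only on the group of automorphisms induced on $\B$, so Lemma \ref{open} gives the following.
\begin{itemize}
\item[$(*)$] If $\A\subseteq\NN$ is a $K$-invariant block and $\B\supseteq\A$ is a finite $K$-structure that is coprime over $\A$, then $\B$ embeds $K$-equivariantly into $\NN$ over $\A$.
\end{itemize}

We first check that $\NN$ has the extension property. Let $\A\subseteq\NN$ and $\B\supseteq\A$ be finite, and take a block $\C\supseteq\A$. Embedding both $\B$ and $\C$ into $\M$, compatibly on $\A$, we find a finite structure amalgamating them over $\A$. For the trivial group every extension is coprime, so by $(*)$ this amalgam embeds into $\NN$ over $\C$. Hence we can identify $\NN$ with $\M$, and we obtain a continuous homomorphism $\iota\colon H\to G$.

For each $W\in\mathcal W$, we have treated a problem $(W,W,\{0,1\},\B)$ in which $\B$ has two atoms. So some element of $\NN$ has its stabiliser contained in $W$. It follows that $\iota$ is a topological embedding.

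It remains to show that the action of each compact $K\leq H$ is saturated. Let $\B$ be a finite $K$-structure. If a prime $p$ divides the sizes of all the orbits on $\At(\B)$, then $1\in pV$, and $p$ is a unit by Lemma \ref{primes}. So $\B$ is coprime over the block $\{0,1\}$, and (S1) follows from $(*)$.

For (S2), we may enlarge $\A$ to a $K$-invariant block. Choose $\eps\in V$ with $0<2\eps<\mu(a)$ for all $a\in\At(\A)$, and write
$$
1=l\eps+\eps',\qquad l\in\N,\quad 0<\eps'\leq\eps.
$$
Let $\A'\supseteq\A$ have atoms $(a,1),(a,2),(a,3)$ below each $a\in\At(\A)$, of measures $\eps$, $\eps'$ and $\mu(a)-\eps-\eps'$, and let $K$ act on the first coordinate. Then $\A'$ is coprime over $\A$, so by $(*)$ we can regard it as an invariant subalgebra of $\NN$.

Suppose $\B\supseteq\A'$ is a finite $K$-structure, and that a prime $p$ divides the sizes of all $K_a$-orbits on the atoms of $\B$ below some $a\in\At(\A)$. The elements $(a,1)$ and $(a,2)$ are joins of such orbits, so $\eps,\eps'\in pV$. Thus $1\in pV$ and $p$ is a unit. This shows that $\B$ is coprime over $\A$, and $(*)$ gives (S2). Proposition \ref{criterion} now completes the proof.
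\end{proof}

\section{Actions by isometries}

\subsection{Free amalgams of metric spaces over a coset space}
For metric spaces there is no arithmetical obstruction, and every extension problem can be solved.

\begin{lemma}\label{metric}
Let $(U,W,\A,\B)$ be an extension problem for a rational metric $H$-structure $\NN$. Then it has a solution $e$ in some $H$-structure $\NN'\supseteq\NN$ such that the stabiliser of $e(b)$ is contained in $U$ for every $b\in\B\setminus\A$.
\end{lemma}

\begin{proof}
Add to $\NN$ new points $[h,b]$, for $h\in H$ and $b\in\B\setminus\A$, subject only to the identifications $[hu,b]=[h,ub]$ for $u\in U$. So, for each coset $hU$, we attach one copy of $\B$ along $h\A$. Define
\begin{align*}
d([h,b],[h,b'])&=d(b,b'),\\
d(x,[h,b])&=\min_{a\in\A}\big(d(x,ha)+d(a,b)\big)&&\text{for }x\in\NN,\\
d([h,b],[h',b'])&=\min_{a,a'\in\A}\big(d(b,a)+d(ha,h'a')+d(a',b')\big)&&\text{for }hU\neq h'U.
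\end{align*}
As $U$ acts isometrically on $\B$ and preserves $\A$, these numbers do not depend on the representatives. They are the distances obtained by freely amalgamating the copies of $\B$ with $\NN$ one at a time, so $d$ is a rational metric.

The formula $k[h,b]=[kh,b]$ extends the action of $H$ isometrically. The stabiliser of $[h,b]$ is the open subgroup $hU_bh\inv$. Finally, we let $e(b)=[1,b]$ for $b\notin\A$, and $e(a)=a$ for $a\in\A$.
\end{proof}

\subsection{Actions of non-archimedean groups on $\QU$}

\begin{proof}[Proof of Theorem \ref{main} in the metric case]
Start from a single point $o$ fixed by $H$, and apply Lemma \ref{metric} countably many times, so that every extension problem arising at some stage is later treated. Let $\NN$ be the union. By Lemma \ref{open}, if $K\leq H$ is compact and $\A\subseteq\NN$ is a finite $K$-invariant substructure, then every finite $K$-structure $\B\supseteq\A$ embeds equivariantly into $\NN$ over $\A$.

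For trivial $K$, this shows that $\NN$ is isometric to $\QU$. For general $K$, it gives (S2) with $\A'=\A$. It also gives (S1), since we can add to any finite $K$-structure a fixed point at a large constant rational distance and then identify this point with $o$. The problems $(W,W,\{o\},\B)$ with $|\B|=2$ provide points whose stabilisers form a basis at the identity of $H$. So the action defines a topological embedding, and Proposition \ref{criterion} applies.
\end{proof}

\section{Words and extensions of generic elements}

\begin{proof}[Proof of Corollary \ref{extension}]
Applying Theorem \ref{main} to $\hat\F_n$, we see that some generic $n$-tuple is profinitely free. All generic $n$-tuples are conjugate, so they are all profinitely free. Since $G$ is non-archimedean, the conditions are necessary. If they hold, Theorem \ref{main} maps $(h_1,\ldots,h_n)$ to a generic tuple, which we then conjugate to $(g_1,\ldots,g_n)$.
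\end{proof}

\begin{proof}[Proof of Corollary \ref{words}]
After conjugation, the embedding of $\hat\F_n$ given by Theorem \ref{main} sends the free generators to $\bar g$. Hence, for any $w_1,\ldots,w_m\in\hat\F_n$, the tuple $(w_j(\bar g))_j$ is generic if and only if $(w_j)_j$ is profinitely free. In that case the $w_j$ satisfy no non-trivial relation.

Conversely, suppose $w_1,\ldots,w_m\in\F_n$ freely generate a subgroup $\Delta$. By the theorem of M. Hall and R. Burns \cite{hall,burns}, every finitely generated subgroup of $\F_n$ is a free factor of a subgroup of finite index. So $\Delta$ is a retract of a subgroup of finite index, and the profinite topology of $\F_n$ induces the full profinite topology on $\Delta$. The closure of $\Delta$ in $\hat\F_n$ is therefore free profinite on $w_1,\ldots,w_m$.
\end{proof}

Actions that are not embeddings can be characterised too. The next statement applies in particular to discrete groups.

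\begin{cor}
Let $G$ be as in Theorem \ref{main}, let $g\in G$ be generic, and let $h$ be an element of a topological group $H$. Then $h\mapsto g$ extends to a continuous homomorphism $H\to G$ if and only if $H$ acts continuously on a countable set in such a way that all $h$-orbits are finite and every prime power divides the length of some $h$-orbit.
\end{cor}

\begin{proof}
A permutation of a countable set generates a copy of $\hat\Z$ exactly when its orbits are as described. For necessity, let $H$ act on $\M$. For sufficiency, compose the given homomorphism $H\to S_\infty$ with the embedding of $S_\infty$ provided by Corollary \ref{extension}.
\end{proof}

We close the section with some choices of $H$. Let $g\in G$ be generic.
\begin{itemize}
\item Take $H=\aaa\rtimes\aaa^\times$, where $\aaa^\times$ is the group of finite id\`eles. We get embeddings $t\mapsto g^t$ of $\aaa$ and $r\mapsto u_r$ of $\aaa^\times$ with $g^1=g$ and $u_rg^tu_r\inv=g^{rt}$. So the elements conjugating $g$ to its powers can be chosen multiplicatively. Also, as $t\hat\Z\cong\prod_{t_p\neq0}\Z_p$, the element $g^t$ is conjugate to $g$ exactly when no component $t_p$ of $t$ is zero.
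\item Taking $H={\rm GL}_n(\aaa)$, $n\geq2$, we realise $g$ as an elementary matrix in a closed copy of ${\rm GL}_n(\aaa)$.
\item Taking $H=\hat\F_n\times S_\infty$, we see that the centraliser of a generic tuple contains a closed copy of every non-archimedean Polish group.
\end{itemize}

\section{Ample generics without roots}\label{last}

Fix a prime $p$. Let $D$ be the group of finitely supported functions $\Q\to\Z/p\Z$, with standard basis $(e_q)_{q\in\Q}$. For finite $S\subseteq\Q$, let $D_S$ consist of the functions supported in $S$. For distinct $x,y\in D$, put
$$
\lambda(x,y)=(q,\,x(q)-y(q)),
$$
where $q$ is the largest rational at which $x$ and $y$ differ. We define $L_p$ to be the group of permutations of $D\times\Z$ of the form
\begin{equation}\label{form}
(x,j)\mapsto(f(x),\,j+\sigma(x)),
\end{equation}
where $f$ is a $\lambda$-preserving permutation of $D$ and $\sigma\colon D\to\Z$ is arbitrary. This is a closed subgroup of the symmetric group on $D\times\Z$.

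\begin{lemma}\label{tree}
Every $\lambda$-preserving bijection between subsets of $D_S$ extends to a $\lambda$-preserving permutation of $D$ that leaves $D_S$ invariant.
\end{lemma}

\begin{proof}
We first extend the bijection $f$ to $D_S$, by induction on $|S|$. If $q=\max S$, then $f(x)(q)-x(q)$ is a constant $i$ on the domain of $f$. So $f$ maps part of each fibre $\{x(q)=j\}$ into the fibre $\{x(q)=j+i\}$. These fibres are copies of $D_{S\setminus\{q\}}$, and the induction hypothesis applies to each of them.

Now extend to $D$ by $x\mapsto f(x|_S)+x|_{\Q\setminus S}$, where restrictions are extended by zero. If $x$ and $y$ agree above $q$, then so do $f(x|_S)$ and $f(y|_S)$, and these have the same difference at $q$ as $x|_S$ and $y|_S$. So $\lambda$ is preserved.
\end{proof}

Fix $n\geq1$. By an {\em $S$-tuple} we mean an $n$-tuple $\bar h$ of permutations of $D_S\times\Z$ of the form \eqref{form}, with $f$ a $\lambda$-preserving permutation of $D_S$. Let $O(\bar h)\subseteq L_p^n$ be the set of its extensions. By Lemma \ref{tree}, $O(\bar h)$ is a non-empty open set, and any non-empty open set contains some $O(\bar h)$ for every sufficiently large $S$. The pointwise stabilisers $L_{p,S}$ of the sets $D_S\times\Z$ form a basis of open subgroups.

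\begin{lemma}\label{cap}
For any two $T$-tuples $\bar h$ and $\bar k$, there is $c\in L_p$ such that $O(\bar h)$ meets $cO(\bar k)c\inv$. If both tuples extend the same $S$-tuple, where $S\subseteq T$, we can take $c\in L_{p,S}$.
\end{lemma}

\begin{proof}
We shall take $c$ to act trivially on the coordinate $\Z$. Let $h$ and $k$ be the permutations of $D_T$ underlying corresponding entries of the two tuples.

For the first statement, let $c$ be translation by $e_r$, where $r$ is larger than all elements of $T$. Then $\lambda(y,cz)=(r,-1)$ for all $y,z\in D_T$. So $h\cup ckc\inv$ preserves $\lambda$ on the disjoint union $D_T\cup cD_T$. Extending it by Lemma \ref{tree}, and copying the functions $\sigma$ on the two parts, we obtain a tuple in the intersection.

For the second statement, choose for each $q\in T$ a rational $q^-<q$ with $[q^-,q)\cap T=\emptyset$. For $z\in D_T\setminus D_S$, let $\tau(z)$ be the largest $q\in T\setminus S$ with $z(q)\neq0$, and put
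$$
c(z)=z+e_{\tau(z)^-}.
$$
Let $c$ be the identity on $D_S$. Suppose that $y,z\in D_T$ last differ at $q$. If one of $\tau(y),\tau(z)$ exceeds $q$, then they are equal and $c$ adds the same vector to both points. Otherwise $c$ changes them only below $q$. So $c$ preserves $\lambda$ and extends to an element of $L_{p,S}$. Also, $D_T\cap cD_T=D_S$, and over this set $\bar h$ and $c\bar kc\inv$ agree. As before, it now suffices to show that
$$
\lambda(hy,ckz)=\lambda(y,cz)\qquad\text{for }y\in D_T\text{ and }z\in D_T\setminus D_S.
$$

Let $q=\tau(z)$ and $a=z|_S$. Then $\lambda(hz,ha)=\lambda(kz,ka)=\lambda(z,a)=(q,z(q))$, while $ha=ka\in D_S$. Hence $\tau(kz)=q$, and the points $hz$, $kz$ and $ckz$ agree on $[q,\infty)$. If $y$ and $z$ differ somewhere on $[q,\infty)$, then so do $hy$ and $hz$, and
$$
\lambda(hy,ckz)=\lambda(hy,hz)=\lambda(y,z)=\lambda(y,cz).
$$
If not, then $hy$ and $kz$ agree on $[q,\infty)$, and both sides equal $(q^-,-1)$.
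\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Lemma \ref{cap}, $L_p$ acts topologically transitively on $L_p^n$, and $L_{p,S}$ acts topologically transitively on $O(\bar h)$ for each of the countably many $S$-tuples $\bar h$. Hence comeagre many $\bar g\in L_p^n$ have the following three properties:
\begin{itemize}
\item the orbit of $\bar g$ is dense,
\item for arbitrarily large $S$, $\bar g$ extends an $S$-tuple,
\item whenever $\bar g$ extends an $S$-tuple $\bar h$, its $L_{p,S}$-orbit is dense in $O(\bar h)$.
\end{itemize}
By Proposition \ref{KRprop}, $L_p$ has ample generics.

The elements of $L_p$ that act as $(x,j)\mapsto(x,j+1)$ on some fibre $\{x\}\times\Z$ form a non-empty, open, conjugacy invariant set. So the generic element $g$ acts in this way over some $x\in D$. Suppose $g=u^l$ for a prime $l\neq p$, and write $u$ in the form \eqref{form}. Then $f^l(x)=x$.

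If $f(x)\neq x$, let $q$ be the largest rational at which two points of the $f$-orbit of $x$ differ. As $f$ preserves $\lambda$, the difference $f(y)(q)-y(q)$ is a constant $i\in\Z/p\Z$ on this orbit, and $li=0$. So $i=0$, contradicting the choice of $q$. Thus $f(x)=x$. But then $l\cdot\sigma(x)=1$, which is impossible.

Finally, $L_2\times L_3$ has ample generics, and the two coordinates of its generic element are generic. This element is not an $l$th power for any prime $l$, and hence not an $n$th power for any $n\geq2$.
\end{proof}

\end{document}
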